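# Robust SRB Measures and Stable Ergodicity without a Dominated Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract**

In every dimension $d\ge2$ we construct a compact manifold with boundary and a $C^2$ open set of its diffeomorphisms, none of which has a dominated splitting. Each of them has a fully supported, hyperbolic, exponentially mixing Sinai-Ruelle-Bowen measure whose basin has full volume. The open set contains volume preserving maps, and these are stably Bernoulli. For manifolds with boundary this answers in the negative a question of Tahzibi, who asked whether $C^2$ robust ergodicity forces a dominated splitting. There are also examples on closed manifolds, for a measure whose density vanishes on a hypersurface.

## 1 Domination and SRB measures

Robust recurrence in the $C^1$ topology requires some uniform hyperbolicity. The basic result of this kind is the following [7].

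**Theorem of Bonatti, Díaz and Pujals.** *If every diffeomorphism $C^1$ close to a diffeomorphism $f$ of a closed manifold is transitive, then $f$ has a dominated splitting.*

A *dominated splitting* is a continuous invariant splitting $TM=E\oplus F$ into nonzero bundles such that, for some $n\ge1$ and all $x$,
$$\|Df^n|E_x\|\,\|(Df^n|F_x)^{-1}\|\le \tfrac12 .$$

Let $\mu$ be an $f$-invariant Borel probability measure. Its *basin* is the set of points $x$ such that
$$\frac1n\sum_{j=0}^{n-1}\phi(f^jx)\longrightarrow\int\phi\,d\mu \tag{1}$$
for every continuous $\phi$. As in [10], we call $\mu$ an *SRB measure* if it is ergodic and its basin has positive volume.

One would like to know how much hyperbolicity is needed for such a measure to exist, to be unique, and to survive all small smooth perturbations. Jakobson and Newhouse [10] obtained SRB measures for maps with countably many hyperbolic branches under a distortion condition. The SRB measures of Hénon maps [5] exist without domination, but they are constructed only after parameters have been excluded. Burguet [9] obtained SRB measures for $C^\infty$ surface diffeomorphisms from a positive exponent on a set of positive area. The standard map has positive metric entropy for all large parameters [14], [15], but it has elliptic islands for a dense set of them.

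In the conservative case, ergodicity which is stable under $C^1$ small perturbations is again tied to domination [6]. Tahzibi [17, Question 2] asked whether $C^2$ robust ergodicity implies a dominated splitting. All the stably ergodic diffeomorphisms we know of have one. For noninvertible maps there are examples without one, due to Andersson, Carrasco and Saghin [3].

We show that on manifolds with boundary no domination is needed, either for stable ergodicity or for the robust existence of an exponentially mixing SRB measure with full basin. Our starting point is the work of Arroyo and Pujals [4], who proved that blow-ups of pseudo-Anosov maps are $C^2$ robustly transitive. The use of blow-ups, and the role of the $C^2$ topology, come from their paper. What we add is the ergodic theory of all nearby maps, conservative or not, in every dimension.

Our method does not settle Tahzibi's question on a closed manifold with an everywhere positive density. It also says nothing about attractors with homoclinic tangencies.

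## 2 Blow-ups and hyperbolicity conditions

Let $A\in GL(d,\mathbf Z)$ be hyperbolic. Assume that $A$ has simple positive eigenvalues $\nu_-<1<\nu_+$, and that all its other eigenvalues have modulus strictly between them.

Such matrices exist for every $d\ge2$. For $d=2$ take $A_2=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. For $d=3$ take the square of the companion matrix of $x^3-3x+1$. For $d\ge4$ take the direct sum of a hyperbolic matrix of size $d-2$ and a high power of $A_2$.

Let $P\subset\mathbf T^d$ be a nonempty finite set of fixed points of $A$, and let $r(x)$ be the Euclidean distance from $x$ to $P$. Fix $k\in\{1,d\}$. Near $p\in P$ write $x=p+r\theta$ with $\theta\in S^{d-1}$, and use
$$(\theta,s),\qquad s=r^k,$$
as coordinates. Adding the spheres $\{s=0\}$ to $\mathbf T^d\setminus P$ gives a compact manifold $M=M(A,P,k)$ with boundary. It is diffeomorphic to a torus with $\#P$ open balls removed. We write $\pi:M\to\mathbf T^d$ for the projection, and identify the interior of $M$ with $\mathbf T^d\setminus P$.

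The automorphism $A$ induces a real analytic diffeomorphism $f_0$ of $M$. Near the boundary it is
$$f_0(\theta,s)=\Big(\frac{A\theta}{\|A\theta\|},\ \|A\theta\|^k s\Big), \tag{2}$$
where $\|\cdot\|$ is the Euclidean norm. If $k=d$, Lebesgue measure is a constant multiple of $ds\,d\theta$ there. So in this case $f_0$ preserves a smooth positive volume on $M$.

Formula (2) also makes sense for $s<0$, so $f_0$ extends to the double of $M$. Hence every diffeomorphism $f$ of $M$ which is $C^2$ close to $f_0$ extends to a $C^2$ diffeomorphism of the double. Theorems stated for closed manifolds therefore apply to $f$.

Write $\mathbf R^d=E^u\oplus E^s$ for the hyperbolic splitting of $A$. Choose inner products on the two factors and $\lambda<1$ with $\|A^{-1}|E^u\|<\lambda$ and $\|A|E^s\|<\lambda$. We use the norm $|v|=\max(|v^u|,|v^s|)$, and put $\Theta=|\det A|E^u|$.

A diffeomorphism $f$ near $f_0$ induces a homeomorphism $g$ of $\mathbf T^d$ with $g\pi=\pi f$. It fixes each point of $P$ and is $C^2$ elsewhere. We consider the following *hyperbolicity condition*.

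H1. $g$ has a lift $G=A+\varphi$ to $\mathbf R^d$, where $\varphi$ is periodic, $\sup|\varphi|\le\epsilon$ and $\mathrm{Lip}(\varphi)\le\epsilon$.

**Proposition 2.1** *For every $\epsilon>0$, condition H1 holds for all $f$ in a $C^2$ neighborhood of $f_0$.*

**Proof.** It suffices to show that $Dg-A$ is uniformly small off $P$. Away from the boundary this is clear. Near the boundary write $f=(f_1,f_2)$ in the coordinates $(\theta,s)$. Since $f_2(\theta,0)=0$, we have $f_2=s\rho$ with
$$\rho(\theta,s)=\int_0^1\partial_sf_2(\theta,ts)\,dt .$$
This function is $C^1$ close to $\|A\theta\|^k$. Thus
$$g(p+r\theta)=p+r\,\Psi(\theta,r^k),\qquad \Psi=\rho^{1/k}f_1,$$
and $\Psi$ is $C^1$ close to the map $(\theta,s)\mapsto A\theta$. The derivative of $g$ in the radial direction is $\Psi+ks\,\partial_s\Psi$, which is close to $A\theta$. Its derivative on a vector $v$ orthogonal to $\theta$ is $D_\theta\Psi(v)$, which is close to $Av$. QED.

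A *$u$-graph* is the graph $D$ of a map $E^u\to E^s$ with Lipschitz constant at most $\frac12$. We give it the measure $m_D$ which projects to Lebesgue measure on $E^u$. We define *$s$-graphs* symmetrically.

The next proposition is standard. The proofs of structural stability and of the invariant manifold theorem by contraction [11, Sections 2.6 and 6.2] give it, and they use only that $\varphi$ is Lipschitz small.

**Proposition 2.2** *There is $C_1$, depending only on $A$, such that the following hold under H1 when $\epsilon$ is small.*

*(a) $G$ maps each $u$-graph $D$ onto a $u$-graph. It expands distances on $D$ by at least $\lambda^{-1}$, and $m_{GD}(GZ)\ge\Theta e^{-C_1\epsilon}m_D(Z)$ for Borel sets $Z\subset D$. Likewise, $G^{-1}$ maps $s$-graphs onto $s$-graphs and expands distances on them by at least $\lambda^{-1}$.*

*(b) There is a homeomorphism $h$ of $\mathbf T^d$, within $C_1\epsilon$ of the identity, with $gh=hA$. Its lift sends the translates of $E^u$ to an invariant family of $u$-graphs $W^u$, and the translates of $E^s$ to an invariant family of $s$-graphs $W^s$.*

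We also fix $K>1$, depending only on $A$, such that $g$ and $g^{-1}$ are $K$-Lipschitz for the Euclidean distance. Since $P$ is invariant,
$$K^{-1}r(x)\le r(gx)\le Kr(x). \tag{3}$$

## 3 The distortion condition and the main theorem

The map $g$ is hyperbolic, but its derivative is in general discontinuous at $P$, so the usual distortion estimates are not available. In their place we have a bound of the type considered by Katok and Strelcyn [12]. Put $\beta=2k+1$. From now on $C$ denotes constants which may depend on $f$.

D1. For $x,y\notin P$, with $r_*=\min(r(x),r(y))$,
$$\|Dg^{\pm1}(x)-Dg^{\pm1}(y)\|\le C\,\frac{|x-y|}{r_*^{\beta}},\qquad \mathrm{dist}_M(x,y)\le C\,\frac{|x-y|}{r_*}.$$

This holds for every $f$ near $f_0$. Indeed, the derivatives of $\pi^{-1}$ of order $j\le2$ are $O(r^{-j})$, and those of $\pi$ are $O(r^{1-jk})$. The chain rule and (3) give $\|D^2g^{\pm1}\|\le Cr^{-\beta}$. The first inequality follows from the mean value theorem if $|x-y|$ is small compared with $r_*$, and from the boundedness of $Dg^{\pm1}$ otherwise. The second is immediate in polar coordinates.

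**Theorem 3.1** *There is a neighborhood $\mathcal U$ of $f_0$ in $\mathrm{Diff}^2(M)$ such that every $f\in\mathcal U$ has the following properties.*

1. *$f$ has no dominated splitting.*
2. *$f$ has an SRB measure $\mu$ whose basin has full volume and whose support is $M$. The measure $\mu$ has no zero Lyapunov exponents, and its conditional measures on unstable manifolds are absolutely continuous.*
3. *The system $(f,\mu)$ is Bernoulli. Hölder functions on $M$ have exponential decay of correlations and satisfy the central limit theorem.*
4. *If $f$ preserves a probability measure equivalent to volume, then that measure is $\mu$.*

**Corollary 3.2** *Let $N$ be a torus of dimension $d\ge2$ with one or more open balls removed, or the two-sphere with four or more open discs removed. Then $N$ carries a smooth volume preserving diffeomorphism with a $C^2$ neighborhood in which no map has a dominated splitting, and in which every volume preserving map is Bernoulli and exponentially mixing.*

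In particular, such maps exist on a planar disc with three holes.

**Corollary 3.3** *For every $d\ge2$ there are a closed $d$-manifold $X$, a probability measure $\bar m$ equivalent to volume, and a real analytic diffeomorphism $\bar f_0$ preserving $\bar m$, with the following property. Every $\bar m$-preserving diffeomorphism $C^2$ close to $\bar f_0$ is Bernoulli, is exponentially mixing, and has no dominated splitting. The density of $\bar m$ is continuous and vanishes exactly on a hypersurface. It is real analytic if $d$ is odd.*

**Remark 3.4** The topology matters. By [4], no diffeomorphism of a surface with boundary is $C^1$ robustly transitive.

**Remark 3.5** The first return of $g$ to a Markov rectangle has countably many full branches, as in [10]. For a branch with return time $t$, however, D1 only gives a distortion bound which is exponential in $t$. We therefore induce a second time, at moments which are not closely preceded or followed by long returns. These moments combine the hyperbolic times of [2] with the regeneration times used for random walks [16]. Their frequency is estimated by counting words. This needs no distortion control, because the unstable Jacobian of $g$ is almost constant.

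## 4 Absence of a dominated splitting

We first prove part 1 of Theorem 3.1.

Fix a boundary sphere. By (2), a unit eigenvector for $\nu_+$ is a fixed point $p_+$ of $f_0$. Its multipliers along $\partial M$ have modulus less than one, and its normal multiplier is $\nu_+^k>1$. A unit eigenvector for $\nu_-$ is a fixed point $p_-$. Its multipliers along $\partial M$ have modulus greater than one, and its normal multiplier is $\nu_-^k<1$.

There is a point $z\in\partial M$ whose forward orbit tends to $p_+$ and whose backward orbit tends to $p_-$. Within $\partial M$, the point $p_+$ is a sink and $p_-$ is a source. So this whole configuration persists for $f$ near $f_0$, and we keep the same notation.

Suppose that $E\oplus F$ is a dominated splitting for $f$. At $p_-$ the normal multiplier is the eigenvalue of least modulus. Its eigenvector therefore lies in $E$, and it is transverse to $\partial M$. By continuity and invariance, $E_z$ contains a vector $v$ transverse to $\partial M$.

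At $p_+$ the normal multiplier is the eigenvalue of greatest modulus, so it belongs to $F$. Hence all eigenvalues of $Df|E_{p_+}$ have modulus less than one. By continuity of $E$, we get $Df^nv\to0$.

On the other hand, the normal component of $Df^nv$ is nonzero, and at each step it is multiplied by a factor which tends to the normal multiplier of $p_+$. So this component tends to infinity, which is a contradiction. QED.

## 5 Coding by loops

Let $\mathcal R_0$ be a Markov partition for $A$ [8], and let $\partial\mathcal R_0$ be the union of the boundaries of its rectangles. Choose a point $x_0\notin P\cup\partial\mathcal R_0$. Let $\mathcal R=\{R_i\}$ be the refinement of $\mathcal R_0$ by words of length $2q+1$, and let $\delta_0$ bound the diameters of its elements. Let $a$ be a symbol with $x_0\in R_a$, and put
$$\delta=\frac{6\delta_0}{1-\lambda},\qquad B=B^u\times B^s=\{x:|x-x_0|\le\delta\}.$$

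We take $q$ so large that $R_a$ misses $\partial\mathcal R_0$, that $K\delta$ is very small compared with the size of the torus, and that for some $r_0>0$,
$$r(x)\ge r_0\quad\text{whenever } |x-x_0|\le10\delta. \tag{4}$$
We require $C_1\epsilon\le\delta_0$. Then $Q=h(R_a)$ lies within $2\delta_0$ of $x_0$.

Let $\Sigma$ be the mixing subshift of finite type associated with $\mathcal R$. Its entropy is $\log\Theta$. A sequence $\omega\in\Sigma$ *codes* the point $\chi(\omega)=\bigcap_jg^{-j}h(R_{\omega_j})$, and every point has at least one code.

An $A$-orbit which meets $\partial\mathcal R_0$ stays in $\partial\mathcal R_0$ either for all later times or for all earlier times. Hence:

(U) A sequence in which $a$ occurs infinitely often in both directions is the only code of its point.

**Lemma 5.1** *Let $D$ be a $u$-graph and $w=w_0\dots w_{n-1}$ an admissible word. The points $x\in D$ which lie in a given lift of $h(R_{w_0})$ and satisfy $g^jx\in h(R_{w_j})$ for $0\le j<n$ form a set of $m_D$-measure at most $C\Theta^{-n}e^{C_1\epsilon n}$.*

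**Proof.** The rectangles are small, so by induction the $G^j$-image of this set lies in a single lift of $h(R_{w_j})$. Its $G^{n-1}$-image therefore has bounded measure. Now apply Proposition 2.2(a). QED.

A *loop* is an admissible word which starts with $a$, contains no other $a$, and can be followed by $a$. A sequence with $\omega_0=a$ in which $a$ recurs infinitely often is a concatenation of loops. We denote their lengths by $t_1,t_2,\dots$

Let $\mathbf P$ be the measure of maximal entropy of $\Sigma$, conditioned on $\omega_0=a$. We use the following standard facts about finite Markov chains.

* Under $\mathbf P$ the loops are independent and identically distributed, and $\mathbf E\,e^{c_0t_1}<\infty$ for some $c_0>0$.
* Each admissible word of length $n$ starting with $a$ has probability at least a constant times $\Theta^{-n}$.
* The number of admissible words of length $n$ avoiding $a$ is exponentially small compared with $\Theta^n$.
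* Some finite set of loops has coprime lengths.

Define constants $\kappa$, $b$, $\sigma$ by
$$K^{\beta\kappa}=\lambda^{-1/2},\qquad b=\frac1{2\,\mathbf E\,t_1},\qquad \sigma=\frac{\kappa b}{40}. \tag{5}$$
Given an integer $N_0$, call a loop *short* if its length is at most $N_0$. The *weight* $Y$ of a loop is zero if the loop is short, and is its length otherwise. We fix $N_0$ so large that the short loops have coprime lengths and
$$\mathbf E\,e^{c_0Y_1}\le e^{c_0\sigma/2}. \tag{6}$$
None of these choices depends on $f$.

## 6 Cuts and their distribution

Call a string of $j$ consecutive loops *light* if its total weight is at most $\kappa j$. We define three classes of strings.

* $\Omega^+$ is the set of futures $\omega_0\omega_1\dots$ which are infinite concatenations of loops, and all of whose initial strings are light.
* $\Omega^-$ is the set of pasts $\dots\omega_{-2}\omega_{-1}$ which are infinite concatenations of loops, and all of whose final strings are light.
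* A *bridge* is a nonempty finite string of loops all of whose initial and final strings are light. It is *irreducible* if it is not a concatenation of two bridges.

In an element of $\Omega^\pm$, the $j$-th loop from the origin has length at most $\max(N_0,\kappa j)$. In particular, $\Omega^+$ and $\Omega^-$ are compact. If $w$ is a bridge, then $w\Omega^+\subset\Omega^+$ and $\Omega^-w\subset\Omega^-$.

Consider any future which is an infinite concatenation of loops. An index $j\ge1$ is a *cut* if every string ending with the $j$-th loop, and every string beginning with the $(j+1)$-st loop, is light. The *time* of the cut is $t_1+\dots+t_j$. A future with only finitely many occurrences of $a$ has no cuts.

**Lemma 6.1** *The sets $w\Omega^+$, with $w$ an irreducible bridge, are pairwise disjoint. Their union is the set of elements of $\Omega^+$ which have a cut. On $w\Omega^+$ the first cut occurs at the end of $w$.*

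**Proof.** An element of $\Omega^+$ has a cut at $j$ exactly when it lies in $w\Omega^+$ for a bridge $w$ of $j$ loops. Suppose this is so. If $w=w'w''$ with $w'$ and $w''$ bridges, there is an earlier cut at the end of $w'$.

Conversely, suppose an earlier cut divides $w$ into $w'$ and $w''$. The initial strings of $w'$ and the final strings of $w''$ are light because $w$ is a bridge. The final strings of $w'$ and the initial strings of $w''$ are light by the definition of a cut. So $w'$ and $w''$ are bridges. Thus $j$ is the first cut exactly when $w$ is irreducible. QED.

**Proposition 6.2** *If $\epsilon$ is small, there is $c>0$ such that the following hold for every $u$-graph $D$.*

*(a) In any lift of $Q$, the points of $D$ which have a code with $\omega_0=a$ and with no cut at a time $\le n$ form a set of $m_D$-measure at most $Ce^{-cn}$.*

*(b) $m_D$-almost every point of $D$ has an iterate in $Q$.*

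**Proof.** Call a sequence with $\omega_0=a$ *regular at time $l$* if at least $bl$ loops have been completed by time $l$, and their total weight is at most $\sigma l$. This depends only on $\omega_0\dots\omega_l$.

By (5) and the exponential moment of $t_1$, the probability that $t_1+\dots+t_{\lceil bl\rceil}>l$ is exponentially small. By (6),
$$\mathbf P(Y_1+\dots+Y_l>\sigma l)\le e^{-c_0\sigma l/2}.$$
So there is $c>0$, independent of $f$, such that at most $C\Theta^le^{-2cl}$ words $\omega_0\dots\omega_l$ are irregular at time $l$. Decreasing $c$, we may assume that the same bound holds for the number of words of length $l$ avoiding $a$.

We now fix $\epsilon$ with $C_1\epsilon\le c$. Lemma 5.1 gives (b). It also shows that the points with a code which is irregular at some time $l\ge n$ have measure at most $Ce^{-cn}$. So (a) follows from the next claim.

*Claim. If $bn\ge2$ and a sequence is regular at every time $l\ge n$, then it has a cut at a time $\le n$.*

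Such a sequence has infinitely many loops, and
$$Y_1+\dots+Y_i\le\sigma\max(n,i/b)\quad\text{for all } i. \tag{7}$$
If the $i$-th loop ends by time $n$, this follows from regularity at time $n$. If it ends at a time $l>n$, then $i\ge bl$, and it follows from regularity at time $l$.

Let $J=\lfloor bn\rfloor$. The first $J$ loops end by time $n$. Suppose $j\le J$ is not a cut. Then there is an interval of indices $I_j$, ending at $j$ or beginning at $j+1$, whose weight exceeds $\kappa|I_j|$.

The right endpoint $i$ of $I_j$ is at most $2J$. Otherwise $|I_j|>i/2$ and $i\ge bn$, so (7) would give $\kappa i/2<\sigma i/b$, contrary to (5).

Choose a subfamily of the $I_j$ with the same union, in which each index is covered at most twice. By (7) the first $2J$ loops have weight at most $2\sigma n$. So the union has at most $4\sigma n/\kappa$ elements. It contains $j$ or $j+1$ for each $j\le J$ which is not a cut. The number of such $j$ is therefore at most
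$$8\sigma n/\kappa=bn/5<J .$$
This proves the claim and the proposition. QED.

We take $\mathcal U$ so small that H1 holds with this $\epsilon$ and that Section 4 applies.

## 7 Invariant manifolds and distortion

For $x\in Q$, let $\gamma^u(x)$ be the part of $W^u(x)$ over $B^u$, and let $\gamma^s(x)$ be the part of $W^s(x)$ over $B^s$. Since $3\delta_0+\delta/2<\delta$, these discs lie in $B$. Since $\delta-2\delta_0\ge\lambda(\delta+2\delta_0)$, whenever $x$ and $g^nx$ lie in $Q$ and $n\ge1$ we have
$$g^n\gamma^u(x)\supset\gamma^u(g^nx),\qquad g^n\gamma^s(x)\subset\gamma^s(g^nx). \tag{8}$$

If $x=\chi(\omega)$ with $\omega_0=a$, then $\gamma^u(x)$ depends only on the past of $\omega$, and $\gamma^s(x)$ only on its future. Let $\Gamma^u$ be the family of unstable discs with past in $\Omega^-$. Let $\Gamma^s$ be the family of stable discs with future in $\Omega^+$.

Each disc of $\Gamma^u$ meets each disc of $\Gamma^s$ in exactly one point, namely the point with the given past and future. By (U), different pasts give disjoint discs, and so do different futures. Put
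$$\Lambda=\chi(\Omega^-\times\Omega^+),\qquad \mathcal W=\bigcup_{\gamma\in\Gamma^s}\gamma .$$

**Lemma 7.1** *For $j\ge0$ we have $r(g^jy)^{-\beta}\le C\lambda^{-j/2}$ on the discs of $\Gamma^s$, and $r(g^{-j}y)^{-\beta}\le C\lambda^{-j/2}$ on the discs of $\Gamma^u$.*

**Proof.** Let $y\in\gamma^s(x)$, where $x$ has future in $\Omega^+$. The forward orbit of $y$ stays within $2\delta$ of that of $x$. By (4), it is at distance at least $r_0$ from $P$ at the start of every loop.

The time $j$ belongs to one of the first $j+1$ loops, and that loop has length at most $N_0+\kappa(j+1)$. By (3),
$$r(g^jy)\ge r_0K^{-N_0-\kappa(j+1)}.$$
Now use (5). The unstable case is symmetric. QED.

Only the closeness of the two orbits was used here. So the same bounds hold along any orbit segment which stays within $2\delta$ of the orbit of $x$.

By D1 and Lemma 7.1, the discs contract in the metric of $M$ as well:
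$$\begin{aligned}\mathrm{dist}_M(f^jx,f^jy)&\le C\lambda^{j/2}|x-y| &&\text{for } x,y \text{ in one disc of }\Gamma^s,\\ \mathrm{dist}_M(f^{-j}x,f^{-j}y)&\le C\lambda^{j/2}|x-y| &&\text{for } x,y \text{ in one disc of }\Gamma^u.\end{aligned} \tag{9}$$

We represent tangent planes to $u$-graphs by linear maps $T:E^u\to E^s$ with $\|T\|\le\frac12$. For $x\notin P$, the derivative $Dg(x)$ acts on these maps by the graph transform, and it contracts them by at least $\lambda$. Let $\psi(x,T)$ be the logarithm of its Jacobian on the plane $T$, with volumes measured by projection to $E^u$.

Consider two orbits $x_j,y_j$ carrying planes $T_j,T_j'$ which are transported by $Dg$. Put
$$e_j=\|Dg(x_j)-Dg(y_j)\|,\qquad \Delta_j=\|T_j-T_j'\|.$$
The graph transform and $\psi$ are smooth functions of $(Dg,T)$ on a compact set. Therefore
$$\Delta_{j+1}\le\lambda\Delta_j+Ce_j,\qquad |\psi(x_j,T_j)-\psi(y_j,T_j')|\le C(\Delta_j+e_j). \tag{10}$$

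**Proposition 7.2** *The discs of $\Gamma^u$ and $\Gamma^s$ are $C^1$, with uniformly Lipschitz tangent planes. They depend continuously, in the $C^1$ topology, on their pasts and futures respectively. Moreover:*

*(a) If $x,y\in\gamma\in\Gamma^u$, and the planes are tangent to the backward images of $\gamma$, then for $j\ge1$,*
$$|\psi(x_{-j},T_{-j})-\psi(y_{-j},T'_{-j})|\le C\lambda^{j/2}|x-y|.$$

*(b) If $x,y\in\gamma\in\Gamma^s$, and the initial planes $T_0,T_0'$ are arbitrary, then for $j\ge0$,*
$$|\psi(x_j,T_j)-\psi(y_j,T_j')|\le C\lambda^{j/2}.$$

**Proof.** Let $\gamma=\gamma^u(z)\in\Gamma^u$ with $z\in\Lambda$. Let $\gamma_n$ be the part over $B^u$ of $G^n(G^{-n}z+E^u)$. These discs converge uniformly to $\gamma$.

For $j\le n$, the disc $G^{-j}\gamma_n$ lies within $2\delta\lambda^j$ of $G^{-j}z$, so the bounds of Lemma 7.1 hold on it. In particular, $\gamma_n$ is $C^2$. For $x,y\in\gamma_n$, condition D1 gives
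$$e_{-j}\le C\lambda^{j/2}|x-y|. \tag{11}$$
Since $\Delta_{-n}=0$, (10) gives $\Delta_0\le C|x-y|$, uniformly in $n$ and $\gamma$. By the Arzelà-Ascoli theorem, $\gamma$ is $C^1$ and satisfies the same bound.

The discs clearly depend continuously on their pasts in the uniform topology. The common Lipschitz bound on the tangent planes improves this to the $C^1$ topology. For $\Gamma^s$, apply the same argument to $g^{-1}$.

Estimate (11) also holds on $\gamma$ itself, for all $j\ge 1$. Iterating (10) from the remote past, we get
$$\Delta_{-j}\le C\sum_{i>j}\lambda^{i-j-1}\lambda^{i/2}|x-y|\le C\lambda^{j/2}|x-y|.$$
This proves (a).

In case (b), D1 and Lemma 7.1 give $e_j\le C\lambda^{j/2}$. Hence
$$\Delta_j\le\lambda^j+C\sum_{i<j}\lambda^{j-1-i}\lambda^{i/2}\le C\lambda^{j/2},$$
and (10) finishes the proof. QED.

## 8 Absolute continuity of the stable lamination

A *transversal* is a piece of a $u$-graph over $B^u$ which lies in $B$ and is $C^1$ with Lipschitz tangent planes. The discs of $\Gamma^u$ are transversals, and so are the flat discs $B^u\times\{y\}$ with $y\in B^s$. A transversal meets each disc of $\Gamma^s$ exactly once, at a point over the interior of $B^u$.

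Given transversals $D$ and $D'$, let $H:D\cap\mathcal W\to D'\cap\mathcal W$ be the holonomy along $\Gamma^s$. It is a homeomorphism between compact sets. For $x\in D$, write $\psi_j(x)$ for the value of $\psi$ at the $j$-th image of $(x,T_xD)$, and use the same notation on $D'$. Define
$$\mathcal J(x)=\exp\sum_{j\ge0}\big(\psi_j(x)-\psi_j(Hx)\big). \tag{12}$$
By Proposition 7.2(b), the series converges uniformly. So $\mathcal J$ is continuous, and it is bounded above and below by constants independent of $D$ and $D'$.

**Proposition 8.1** *For every Borel set $Z\subset D\cap\mathcal W$,*
$$m_{D'}(HZ)=\int_Z\mathcal J\,dm_D .$$

**Proof.** It suffices to prove the inequality $\le$ for compact $Z$, since we may then interchange $D$ and $D'$.

Let $n$ be large. Divide $E^u$ into a grid of cubes of side $\ell_n=\lambda^{3n/4}$. Consider a cube $I$ which contains the projection of $G^nx_I$ for some $x_I\in Z$. Let $D_I$ be the set of points of $D$ whose $n$-th image projects into $I$.

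For $x\in Z$ we have $|G^nx-G^nHx|\le2\delta\lambda^n$. Let $I'$ be the $2\delta\lambda^n$-neighborhood of $I$, and let $D'_I$ be the set of points of $D'$ whose $n$-th image projects into $I'$. Then $H(Z\cap D_I)\subset D_I'$. Since $\lambda^n=o(\ell_n)$, the ratio of the volumes of $I'$ and $I$ tends to one.

For $y\in D_I$ and $j\le n$ we have $|G^jy-G^jx_I|\le C\ell_n$. By Lemma 7.1, this is much smaller than $r(g^jx_I)$. So the orbit of $y$ avoids $P$ up to time $n$, and D1 gives
$$e_j\le C\ell_n\lambda^{-n/2}=C\lambda^{n/4}.$$
Also $\Delta_0\le C\ell_n$. By (10), the sum $\sum_{j<n}\psi_j$ varies by at most $Cn\lambda^{n/4}$ on $D_I$. The same argument applies on $D_I'$, with $Hx_I$ in place of $x_I$.

Changing variables, we obtain, uniformly in $I$,
$$m_{D'}(D_I')=(1+o(1))\,\mathcal J(x_I)\,m_D(D_I).$$
The sets $D_I$ are disjoint. They cover $Z$, and their union shrinks to $Z$ as $n\to\infty$. Extend $\mathcal J$ continuously to $D$, sum over $I$, and let $n\to\infty$. QED.

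**Corollary 8.2** *Lebesgue almost every point has an iterate in $\mathcal W$. Moreover, $m_\gamma(\Lambda\cap\gamma)>0$ for every $\gamma\in\Gamma^u$.*

**Proof.** Apply Proposition 6.2 to the translates of $E^u$ and use Fubini's theorem. Almost every point has an iterate in $Q$, and almost every point of $Q$ has a code with a cut. At the time of a cut the orbit is in $\mathcal W$. Since $g$ and $g^{-1}$ preserve null sets, the first statement follows.

In particular, $\mathcal W$ has positive volume, so it meets some flat transversal in a set of positive measure. Proposition 8.1 transfers this to every $\gamma\in\Gamma^u$, and $\mathcal W\cap\gamma=\Lambda\cap\gamma$. QED.

## 9 Construction of the SRB measure

We use Young's theorem [18], in the form presented in [1, Chapter 4].

Let $f$ be a $C^2$ diffeomorphism of a closed manifold. Let $\Gamma^u$ and $\Gamma^s$ be compact continuous families of $C^1$ discs of complementary dimensions, such that each disc of one family meets each disc of the other transversally in one point. Let $\Lambda$ be the set of these points. An *$s$-subset* is a union of sets $\gamma\cap\Lambda$ with $\gamma\in\Gamma^s$, and *$u$-subsets* are defined likewise. Write $\mathrm{vol}_\gamma$ for Riemannian volume on $\gamma\in\Gamma^u$. Assume the following, for some $C$ and some $\alpha<1$.

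Y1. $\mathrm{vol}_\gamma(\Lambda\cap\gamma)>0$ for all $\gamma\in\Gamma^u$. There are disjoint $s$-subsets $\Lambda_i$ covering $\mathrm{vol}_\gamma$-almost all of each $\Lambda\cap\gamma$, and integers $\tau_i\ge1$, such that $f^{\tau_i}\Lambda_i$ is a $u$-subset and the inclusions (8) hold for $x\in\Lambda_i$ and $n=\tau_i$.

Put $\tau=\tau_i$ and $F=f^{\tau_i}$ on $\Lambda_i$. Let $\mathbf s(x,y)$ be the least $n\ge0$ for which $F^nx$ and $F^ny$ do not lie in a common $\Lambda_i$.

Y2. $\mathrm{dist}(f^jx,f^jy)\le C\alpha^j\,\mathrm{dist}(x,y)$ on the discs of $\Gamma^s$, and the same holds for $f^{-j}$ on the discs of $\Gamma^u$.

Y3. For $x,y\in\Lambda_i\cap\gamma$ with $\gamma\in\Gamma^u$, the logarithms of the Jacobians of $F|\gamma$ at $x$ and $y$ differ by at most $C\alpha^{\mathbf s(Fx,Fy)}$.

Y4. The stable holonomies between discs of $\Gamma^u$ are absolutely continuous. The logarithms of their Jacobians are bounded by $C$, and their values at $x$ and $y$ differ by at most $C\alpha^{\mathbf s(x,y)}$.

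Y5. $\mathrm{vol}_\gamma\{\tau>n\}\le C\alpha^n$, and $\gcd\{\tau_i\}=1$.

**Young's Theorem.** *Under Y1–Y5, the map $F$ has an ergodic invariant probability $\nu$ whose projection along $\Gamma^s$ to a disc $\gamma\in\Gamma^u$ is equivalent to $\mathrm{vol}_\gamma|\Lambda$. Let $\mu$ be the normalization of $\sum_{j\ge0}f^j_*(\nu|\{\tau>j\})$. Then $\mu$ is $f$-invariant and mixing, and it has absolutely continuous conditional measures on unstable manifolds. Hölder functions have exponential decay of correlations and satisfy the central limit theorem with respect to $\mu$.*

We verify these conditions for the families of Section 7. On $B$, the distance of $M$ is comparable to $|x-y|$. The density of $\mathrm{vol}_\gamma$ with respect to $m_\gamma$ is a smooth positive function of the point and the tangent plane. By Proposition 7.2, its logarithm is bounded and uniformly Lipschitz along the discs. So we may work with $m_\gamma$ throughout.

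For an irreducible bridge $w$, put $\Lambda_w=\chi(\Omega^-\times w\Omega^+)$, and let $\tau_w$ be the number of symbols in $w$. Then $f^{\tau_w}\Lambda_w=\chi(\Omega^-w\times\Omega^+)$ is a $u$-subset. Condition Y1 follows from (U), (8), Lemma 6.1, Proposition 6.2(a) and Corollary 8.2. Condition Y2 is (9).

Proposition 6.2(a) gives the tail estimate in Y5. Each short loop is an irreducible bridge, and the short loops have coprime lengths. So Y5 holds.

Let $x,y\in\Lambda\cap\gamma$, and let $n\ge\mathbf s(x,y)$ be the total length of their first $\mathbf s(x,y)$ bridges. Then $f^nx$ and $f^ny$ lie in one disc of $\Gamma^u$. Hence
$$|x-y|\le2\delta\lambda^{\mathbf s(x,y)}. \tag{13}$$

For $x,y\in\Lambda_w\cap\gamma$, sum Proposition 7.2(a) along the backward orbits of $Fx$ and $Fy$. The logarithmic Jacobians of $F$ at $x$ and $y$ differ by at most $C|Fx-Fy|$. With (13), this is Y3.

For Y4, use Proposition 8.1 and split the series (12) at $n/2$, with $n$ as above. For $j<n/2$, apply Proposition 7.2(a) to the pairs $(f^nx,f^ny)$ and $(f^nHx,f^nHy)$. For $j\ge n/2$, apply Proposition 7.2(b) to the pairs $(x,Hx)$ and $(y,Hy)$. This gives
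$$|\log\mathcal J(x)-\log\mathcal J(y)|\le C\sum_{j<n/2}\lambda^{(n-j)/2}+C\sum_{j\ge n/2}\lambda^{j/2}\le C\lambda^{\mathbf s(x,y)/4}.$$

Thus Young's Theorem applies and provides the measure $\mu$.

**The basin of $\mu$.** By the ergodic theorem, $\nu$-almost every point satisfies (1). By (9), the basin contains every disc of $\Gamma^s$ which it meets. So for $\gamma\in\Gamma^u$, it contains the stable disc through $m_\gamma$-almost every point of $\Lambda\cap\gamma$.

By Proposition 8.1, the basin contains almost every point of $D\cap\mathcal W$ for each flat transversal $D$. By Fubini's theorem, it contains almost every point of $\mathcal W$. The basin is invariant, so Corollary 8.2 shows that it has full volume in $M$. In particular, $\mu$ is the only SRB measure of $f$.

## 10 Further ergodic properties and the corollaries

**Support.** Any admissible word occurs inside a finite string of loops. Adding enough short loops at both ends turns this string into a bridge, and hence into a concatenation of irreducible bridges.

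Consider the points of $\Lambda\cap\gamma$ whose future begins with this bridge and continues in $\Omega^+$. They are mapped by an iterate of $f$ onto $\Lambda\cap\gamma'$ for some $\gamma'\in\Gamma^u$. So they have positive $m_\gamma$-measure, and the corresponding $s$-subset has positive $\nu$-measure.

By invariance, the image under $\chi$ of every cylinder has positive $\mu$-measure. Every open subset of the interior of $M$ contains such an image. Hence the support of $\mu$ is $M$.

**Exponents.** Almost every orbit returns infinitely often to $B$, where the two metrics are comparable. So the Lyapunov exponents of $\mu$ may be computed with $Dg$ in the flat metric. By H1, there are $\dim E^u$ exponents which are at least $\log\lambda^{-1}$, and the others are at most $\log\lambda$. This completes the proof of part 2 of Theorem 3.1.

**The Bernoulli property.** By Ledrappier's theorem [13], a mixing hyperbolic measure of a $C^2$ diffeomorphism which has absolutely continuous conditional measures on unstable manifolds is Bernoulli. Together with Young's Theorem, this gives part 3.

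**Invariant volumes.** Suppose that $f$ preserves a probability $m$ equivalent to volume. Then (1) holds $m$-almost everywhere. Integrating it with respect to $m$ gives $m=\mu$. This is part 4, and Theorem 3.1 is proved. QED.

**Proof of Corollary 3.2.** Take $k=d$, so that $f_0$ preserves a smooth positive volume. Any finite set of periodic points becomes a set of fixed points when $A$ is replaced by a power. So $P$ may have any cardinality, and Theorem 3.1 gives the result for tori with balls removed.

For the sphere with $4+j$ discs removed, take $d=2$. Let $P$ consist of the four points with $2x=0$ together with $j$ further pairs $\pm x$ of periodic points. The map $x\mapsto-x$ induces a free involution of $M$ which preserves area and commutes with $f_0$. The quotient is the required surface.

A diffeomorphism of the quotient which is $C^2$ close to the map induced by $f_0$ lifts to an element of $\mathcal U$. A dominated splitting would lift too. Hölder functions lift to Hölder functions, so exponential mixing descends to the quotient. The Bernoulli property passes to factors. QED.

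**Proof of Corollary 3.3.** Take $k=1$. Let $X$ be obtained from $M$ by identifying $(\theta,0)$ with $(-\theta,0)$ on each boundary sphere. This is the real projective blow-up of $\mathbf T^d$ at $P$. Near the resulting hypersurface $S$ it has coordinates $(\theta,s)$ with $s\in\mathbf R$, modulo $(\theta,s)\sim(-\theta,-s)$.

Formula (2) defines a real analytic diffeomorphism $\bar f_0$ of $X$. Lebesgue measure lifts to an invariant probability $\bar m$, which near $S$ is $|s|^{d-1}ds\,d\theta$. Its density has the stated properties.

A diffeomorphism which preserves $\bar m$ preserves the zero set $S$ of this density. If it is also $C^2$ close to $\bar f_0$, then cutting $X$ along $S$ turns it into an element of $\mathcal U$. The map $M\to X$ is smooth, has invertible derivative, and is one-to-one off the boundary. So dominated splittings and Hölder functions pull back to $M$, and the conclusions follow from Theorem 3.1. QED.
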